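# Degrees, corners and locality in affine Schubert calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morse and Schilling computed a subclass of the Gromov–Witten invariants of the complete flag manifold $\mathrm{Fl}_n$ using crystals on affine factorizations. We prove three theorems about the invariants outside that subclass. First, the largest power of $q_i$ in a quantum product of two Schubert classes has order $\log\binom ni$. Second, multiplying a $k$-Schur function by a Schur function is already a fully general problem for a single shape with two corners. Equivalently, the Schur times Schubert problem reduces to square shapes. Third, no crystal operators that read only two adjacent factors and the current shape compute the Gromov–Witten invariants of Grassmannians. A positive rule for the general invariants is not obtained.

## 1. Introduction

### 1.1 Background

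The quantum cohomology ring of $\mathrm{Fl}_n$ has multiplication
$$\sigma_u*\sigma_v=\sum_{w,\mathbf d}\langle u,v,w\rangle_{\mathbf d}\,q^{\mathbf d}\,\sigma_{w_0w},\qquad q^{\mathbf d}=q_1^{d_1}\cdots q_{n-1}^{d_{n-1}} .$$
Its structure constants are also those of the $k$-Schur functions. No explicit positive rule for them is known, even when $\mathbf d=0$.

The intermediate problem in which one factor is Grassmannian has received much attention. It asks for the coefficients of
$$F_w=\sum_\mu a_{w,\mu}\,s_\mu ,$$
where $F_w$ is the affine Stanley symmetric function of $w\in\tilde S_n$ and $\mu$ fits in a $k\times(n-k)$ rectangle. These numbers include the Schubert coefficients of positroid classes, the coefficients of a Schur polynomial times a Schubert polynomial, and the type $A$ fusion coefficients.

Morse and Schilling [MS] showed that $a_{w,\mu}$ counts highest weight affine factorizations when $w$ omits a simple reflection or $\mu$ has two rows. They asked for a common generalization, and in particular for a crystal on the factorizations of 321-avoiding affine permutations.

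### 1.2 Degrees, shapes and operators

The natural goal is a positive rule for all these numbers, and this article falls short of it. It proves three results that any such rule has to accommodate.

The first concerns the degrees that occur. Let $D_i(n)$ be the largest exponent of $q_i$ in a product of two Schubert classes of $\mathrm{Fl}_n$. Duality gives $D_i(n)=D_{n-i}(n)$. Write $H_m=1+\frac12+\dots+\frac1m$.

**(Theorem 3.1).** *For $1\le i\le n/2$,*
$$i\,\lfloor\log_2(n/i)\rfloor\;\le\;D_i(n)\;\le\;2i\,(H_n-H_{2i})+2i-1 .$$

So $D_i(n)$ has order $\log\binom ni$, uniformly in $i$ and $n$. On the Grassmannian $\mathrm{Gr}(i,n)$ the largest degree is only $i$. In particular, the exponent of $q_1$ is at most 1 on projective space, but grows logarithmically on $\mathrm{Fl}_n$.

The second result concerns the shape $\mu$. For rectangles, iterating the Pieri rule gives a positive formula. The next case contains the whole problem.

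**(Theorem 4.3).** *Let $w\in\tilde S_n$, let $\mu$ be a partition of $\ell(w)$ inside $k\times(n-k)$, and put $m=\max(k,n-k)$. Either $a_{w,\mu}$ vanishes by an explicit test, or*
$$a_{w,\mu}=a_{W,\;((2m)^m,\,m^m)}$$
*for an explicit $W\in\tilde S_{4m}$.*

The third result concerns the operators. Call a family of crystal operators on cylindric tableaux *local* if $\tilde e_r$ is determined by $r$, the factors in positions $r$ and $r+1$, and the shape on which they act.

**(Theorem 5.2).** *For $n\ge6$, no local operators have highest weight elements counted by the Gromov–Witten invariants of $\mathrm{Gr}(3,n)$.*

### 1.3 Outline

Section 2 collects the results we quote. Section 3 bounds the degrees by restricting the tangent bundle of $\mathrm{Fl}_n$ to a rational curve. Section 4 treats shapes with one and two corners. Section 5 proves the obstruction to local operators.

### 1.4 Related work

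Minimal quantum degrees were determined by Fulton and Woodward [FW], and for $\mathrm{Fl}_n$ by Postnikov [P2]. Upper bounds for Grassmannians are due to Yong [Y] and Postnikov [P1]. The closest work to Section 3 is that of Leung and Li [LL1, LL2], who filter $QH^*(G/B)$ using fibrations of $G/B$. The case $b-a=2$ of Lemma 3.3 follows from their inequalities. Our extremal curves are built along the same tower of projective bundles as their associated graded ring.

The direct sum in Section 4 is the geometric form of the multiplicativity for disjoint permutations found by Bergeron and Sottile [BS]. For positroids it appears in [ARW]. The rectangular case is implicit in [S] and [BSS].

Positive rules for further shapes and products are given in [BMPS] and [Yu], and for Grassmannians in [BKPT]. Pawlowski [Pa] realized positroid classes as characters. Local involutions on Bruhat chains are studied in [ABS]. Hodges and Yin [HY] proved that Schubert structure constants lie in #P under a circuit lower bound hypothesis.

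## 2. Preliminaries

### 2.1 Affine factorizations

The group $\tilde S_n=\langle s_0,\dots,s_{n-1}\rangle$ acts on $\mathbb Z$, with indices read modulo $n$. An element is *cyclically decreasing* if it has a word with distinct letters, not using all $n$ letters, in which $i+1$ precedes $i$ whenever both occur. Such an element $c$ satisfies $c(j)\ge j-1$ for all $j$.

An *affine factorization* is a length-additive product $w=w^\ell\cdots w^1$ of cyclically decreasing elements. Its weight is $(\ell(w^1),\dots,\ell(w^\ell))$. The generating function of these weights is $F_w$. Lam's conjugacy formula [L] gives
$$a_{w,\mu}=a_{w^{-1},\mu'}\qquad\text{for }\mu\subset k\times(n-k).\tag{2.1}$$

### 2.2 Positroid varieties

Let $\mathrm{Bound}(k,n)$ be the set of bijections $f:\mathbb Z\to\mathbb Z$ with
$$f(j+n)=f(j)+n,\qquad j\le f(j)\le j+n,\qquad \sum_{j=1}^n(f(j)-j)=kn .$$
A point of $\mathrm{Gr}(k,n)$ with periodically repeated columns $v_j$ determines the element
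$$f(j)=\min\{j'\ge j: v_j\in\mathrm{span}(v_{j+1},\dots,v_{j'})\}.$$
The *positroid variety* $\Pi_f$ is the closure of the set of points with given $f$.

For a subvariety $\Pi$, write $\int_\Pi s_\lambda$ for the degree on $\Pi$ of the Schur class of the dual tautological bundle. We use the following facts from [KLS].

**(K1)** Knowing $f$ is equivalent to knowing the ranks of all cyclic intervals of columns. Schubert varieties are positroid varieties.

**(K2)** If $f(j)=w(j)+k$ lies in $\mathrm{Bound}(k,n)$, then $\Pi_f$ has codimension $\ell(w)$, and $a_{w,\mu}=\int_{\Pi_f}s_{\mu^\vee}$. Here $\mu^\vee$ is the complement of $\mu$ in $k\times(n-k)$.

**(K3)** The positroid varieties are exactly the birational projections of the Richardson varieties of $k$-Bruhat intervals $[u,v]$ in $S_n$. For such a projection, $\int_{\Pi_f}s_\lambda$ is the coefficient of $\mathfrak S_v$ in $s_\lambda(x_1,\dots,x_k)\,\mathfrak S_u$.

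### 2.3 Rational curves

A map $\varphi:\mathbb P^1\to\mathrm{Fl}_n$ of degree $\mathbf d$ is a flag of subbundles
$$0=S_0\subset S_1\subset\dots\subset S_n=\mathcal O^n,\qquad \deg S_j=-d_j,$$
where $d_0=d_n=0$.

These maps form a smooth, dense open subset of the space of stable maps $\overline M_{0,3}(\mathrm{Fl}_n,\mathbf d)$. The tangent space at $\varphi$ is $H^0(\varphi^*T)$, where $T$ is the tangent bundle of $\mathrm{Fl}_n$ [FP]. The space of stable maps is irreducible [T]. The invariants $\langle u,v,w\rangle_{\mathbf d}$ are the coefficients, in the Schubert basis, of the pushforward of its fundamental class under the evaluation map to $\mathrm{Fl}_n^3$.

## 3. The degrees in a quantum product

**Theorem 3.1.** *For $1\le i\le n/2$,*
$$i\,\lfloor\log_2(n/i)\rfloor\le D_i(n)\le 2i\,(H_n-H_{2i})+2i-1 .$$

Say that $\mathbf d$ *occurs* if some $\langle u,v,w\rangle_{\mathbf d}$ is nonzero.

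**Lemma 3.2.** *The degree $\mathbf d$ occurs if and only if some map $\varphi$ of degree $\mathbf d$ satisfies $H^0(\varphi^*T(-3))=0$.*

*Proof.* The pushforward of the fundamental class of an irreducible projective variety is nonzero exactly when the map is generically finite onto its image. In characteristic zero, this holds exactly when the differential is injective at some point of a dense smooth open set.

At $\varphi$, the differential of the evaluation map restricts a section of $\varphi^*T$ to the three marked points. Its kernel is $H^0(\varphi^*T(-3))$. ∎

### 3.1 The upper bound

**Lemma 3.3.** *If $\mathbf d$ occurs, then for $0\le a<b\le n$,*
$$2\sum_{a<j<b}d_j-(b-a-1)(d_a+d_b)\le(b-a)(b-a-1).\tag{3.1}$$

*Proof.* Take $\varphi$ as in Lemma 3.2. Put $X_j=S_j/S_{j-1}$ and $e_j=d_j-d_{j-1}$, so that $\deg X_j=-e_j$.

Let $T'\subset\varphi^*T$ be the pullback of the relative tangent bundle of the projection that forgets the subspaces of dimensions $a+1,\dots,b-1$. It is filtered by the line bundles $\mathcal Hom(X_j,X_{j'})$ for $a<j<j'\le b$, which have degree $e_j-e_{j'}$.

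Since $H^0(T'(-3))=0$, Riemann–Roch gives
$$\sum_{a<j<j'\le b}(e_j-e_{j'}-2)=\chi(T'(-3))\le0 .$$
Summation by parts identifies $\sum(e_j-e_{j'})$ with the left side of (3.1). ∎

*Proof of the upper bound in Theorem 3.1.* Let $\mathbf d$ occur, and set $\Sigma_m=d_1+\dots+d_m$. Taking $(a,b)=(0,m)$ in (3.1) gives
$$(m+1)\Sigma_{m-1}-(m-1)\Sigma_m\le m(m-1).$$
For $2\le m\le n-1$, divide by $(m-1)m(m+1)$ to obtain
$$\frac{\Sigma_{m-1}}{(m-1)m}-\frac{\Sigma_m}{m(m+1)}\le\frac1{m+1}.$$
For $m=n$ we have $\Sigma_n=\Sigma_{n-1}$, so the inequality reads $\Sigma_{n-1}\le n(n-1)/2$. Telescoping yields
$$\Sigma_j\le j(j+1)\Bigl(\tfrac12+H_n-H_{j+1}\Bigr)\qquad(1\le j\le n-1).\tag{3.2}$$

It remains to compare $d_i$ with an average. For $1\le s\le i$, put
$$A_s=\frac1{2s-1}\sum_{|t|<s}d_{i+t}.$$
Inequality (3.1) for $(a,b)=(i-s,i+s)$ says that $d_{i-s}+d_{i+s}\ge2A_s-2s$. Hence, for $s<i$,
$$(2s+1)A_{s+1}=(2s-1)A_s+d_{i-s}+d_{i+s}\ge(2s+1)A_s-2s .$$
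Therefore $A_{s+1}\ge A_s-1$.

Now $A_1=d_i$ and $A_i=\Sigma_{2i-1}/(2i-1)$. Applying (3.2) with $j=2i-1$ gives
$$d_i\le A_i+i-1\le 2i\Bigl(\tfrac12+H_n-H_{2i}\Bigr)+i-1 ,$$
which is the claimed bound. ∎

### 3.2 The lower bound

*Proof of the lower bound in Theorem 3.1.* Let $K=\lfloor\log_2(n/i)\rfloor$. We build a flag of bundles from the bottom, beginning with $S_j=\mathcal O(-K)^j$ for $j\le i$.

Suppose that
$$S_j=\mathcal O(-c)^{p}\oplus\mathcal O(-c+1)^{p'}\qquad\text{with }c\ge1,\ p\ge1 .$$
Define $S_{j+1}$ by replacing one summand $\mathcal O(-c)$ with the middle term of the Euler sequence
$$0\to\mathcal O(-c)\to\mathcal O(-c+1)^2\to\mathcal O(-c+2)\to0 .$$
Then $S_j$ is a subbundle of $S_{j+1}$, with quotient $X_{j+1}=\mathcal O(-c+2)$.

By the time all summands of degree $-c$ have been replaced, the rank has doubled. So
$$S_{i2^t}=\mathcal O(-K+t)^{i2^t}\qquad(0\le t\le K).$$
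In particular $S_{i2^K}$ is trivial. Adding trivial summands one at a time, we reach $S_n=\mathcal O^n$. This defines a map $\varphi$ with $d_i=iK$.

The bundle $\varphi^*T$ is filtered by the bundles $\mathcal Hom(S_j,X_{j+1})$ for $1\le j<n$. At each Euler step their summands have degree 1 or 2. At every other step they have degree 0. Hence $H^0(\varphi^*T(-3))=0$, and Lemma 3.2 shows that the degree of $\varphi$ occurs. ∎

**Example 3.4.** For $i=1$ the theorem reads
$$\lfloor\log_2n\rfloor\le D_1(n)\le2(H_n-1).$$
The upper bound is less than $3$, $4$ and $5$ for $n=4$, $8$ and $16$ respectively. Thus $D_1(4)=2$, $D_1(8)=3$ and $D_1(16)=4$. For $n=8$ the construction gives $\mathbf d=(3,4,4,4,3,2,1)$.

## 4. Shapes with one and two corners

### 4.1 Reduction to positroids

**Lemma 4.1.** *If $\mu\subset k\times(n-k)$ and $a_{w,\mu}\ne0$, then $f(j)=w(j)+k$ lies in $\mathrm{Bound}(k,n)$.*

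*Proof.* Since $\mu$ has at most $k$ rows, $F_w(x_1,\dots,x_k)\neq0$. So $w$ is a product of $k$ cyclically decreasing elements, and $w(j)\ge j-k$ for all $j$.

By (2.1), the same argument applies to $w^{-1}$ with $n-k$ in place of $k$. It gives $w(j)\le j+n-k$. ∎

This already yields a positive rule for rectangles. Let $\mu=(b^k)$ with $b+k\le n$. Then
$$s_{\mu^\vee}(x_1,\dots,x_k)=(x_1\cdots x_k)^{n-k-b}.$$
By Lemma 4.1, (K2) and (K3), the number $a_{w,\mu}$ is either zero or is obtained by applying Sottile's Pieri rule [S] for $x_1\cdots x_k$ exactly $n-k-b$ times.

### 4.2 Direct sums

For $f\in\mathrm{Bound}(k,n)$ and $g\in\mathrm{Bound}(k',n')$, define $h=f\oplus g$, of period $n+n'$, by
$$h(j)=\begin{cases}f(j)&\text{if }f(j)\le n\\ f(j)+n'&\text{if }f(j)>n\end{cases}\qquad(1\le j\le n),$$
$$h(n+j)=\begin{cases}g(j)+n&\text{if }g(j)\le n'\\ g(j)+2n&\text{if }g(j)>n'\end{cases}\qquad(1\le j\le n').$$

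**Lemma 4.2.** *The map $(V,V')\mapsto V\oplus V'$ identifies $\Pi_f\times\Pi_g$ with $\Pi_{f\oplus g}$. Consequently,*
$$\int_{\Pi_{f\oplus g}}s_\nu=\sum_{\alpha,\beta}c_{\alpha\beta}^\nu\int_{\Pi_f}s_\alpha\int_{\Pi_g}s_\beta .\tag{4.1}$$

*Proof.* In a block diagonal matrix, a column lies in the span of some other columns if and only if it lies in the span of those among them from its own block. So a direct sum of points of types $f$ and $g$ has type $f\oplus g$.

Conversely, let a point have type $f\oplus g$. By (K1), its first $n$ columns have rank $k$ and its last $n'$ columns have rank $k'$. The point is therefore a direct sum, and its summands have types $f$ and $g$. Taking closures proves the first claim.

The tautological bundle restricts to the direct sum of the two tautological bundles, which gives (4.1). ∎

**Theorem 4.3.** *Let $w\in\tilde S_n$, let $\mu\subset k\times(n-k)$ be a partition of $\ell(w)$, and put $m=\max(k,n-k)$. If $j\mapsto w(j)+k$ is not in $\mathrm{Bound}(k,n)$, then $a_{w,\mu}=0$. Otherwise, the element $W\in\tilde S_{4m}$ constructed below satisfies*
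$$a_{w,\mu}=a_{W,\;((2m)^m,\,m^m)} .$$

*Proof.* The first claim is Lemma 4.1. For the second, put $f(j)=w(j)+k$ and $\lambda=\mu^\vee$, so that $a_{w,\mu}=\int_{\Pi_f}s_\lambda$.

By (4.1), a direct sum with one of the points $\mathrm{Gr}(0,1)$ or $\mathrm{Gr}(1,1)$ leaves this integral unchanged. We may therefore assume that $f\in\mathrm{Bound}(m,2m)$.

For $\alpha\subset(m^m)$, let $\alpha^c$ be its complement in the square. Let $\Pi_g\subset\mathrm{Gr}(m,2m)$ be the Schubert variety with $\int_{\Pi_g}s_\beta=\delta_{\beta,\lambda^c}$. Since $c_{\alpha\beta}^{(m^m)}=\delta_{\beta,\alpha^c}$, equation (4.1) gives
$$\int_{\Pi_{f\oplus g}}s_{(m^m)}=\int_{\Pi_f}s_\lambda .\tag{4.2}$$

Set $W(j)=(f\oplus g)(j)-2m$. The complement of $(m^m)$ in $2m\times2m$ is $((2m)^m,m^m)$, so (K2) completes the proof. ∎

**Corollary 4.4.** *Let $u\in S_n$ and $\lambda\subset k\times(n-k)$. Every nonzero coefficient of $\mathfrak S_v$, $v\in S_n$, in $s_\lambda(x_1,\dots,x_k)\,\mathfrak S_u$ is a Schubert coefficient of $s_{(m^m)}(x_1,\dots,x_{2m})\,\mathfrak S_U$ for some $U\in S_{4m}$.*

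*Proof.* A nonzero coefficient forces $u\le_k v$. Apply (K3) to both sides of (4.2). ∎

## 5. Local crystal operators

### 5.1 Cylindric tableaux

A *state* $I$ is a placement of three particles on distinct sites of $\mathbb Z/n$. The generator $s_j$ moves a particle from site $j$ to site $j+1$, provided the latter is empty. We say that $w$ *acts on* $I$ if a reduced word for $w$, read from the right, is a legal sequence of moves.

In this case $w$ is 321-avoiding and all its reduced words act on $I$. Its affine factorizations are cylindric tableaux, and for $\mu\subset3\times(n-3)$ the number $a_{w,\mu}$ is a Gromov–Witten invariant of $\mathrm{Gr}(3,n)$ [P1, L].

**Definition 5.1.** A *local rule* assigns to each $r\in\{1,2\}$, each state $I$, and each $v$ acting on $I$, a $U_q(\mathfrak{gl}_2)$-crystal structure on the two-factor affine factorizations of $v$, with their given weights.

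On a factorization $w^3w^2w^1$ acting on $I$, the operator $\tilde e_1$ is the one assigned to $(1,I,w^2w^1)$. The operator $\tilde e_2$ is the one assigned to $(2,w^1I,w^3w^2)$.

The two-factor crystals of [MS, §3.4] give local rules, however the cut of the circle is chosen from this data.

**Theorem 5.2.** *Let $n\ge6$. For every local rule there is an element $w$ of length 3, acting on some state, whose number of highest weight factorizations of weight $(1,1,1)$ differs from $a_{w,(1,1,1)}$. In particular, no local rule gives a $U_q(\mathfrak{gl}_3)$-crystal on all cylindric tableaux.*

### 5.2 Proof of the theorem

Suppose that some local rule gives the correct number for every such $w$.

For a particle $p$, let $p^+$ be the next particle ahead of it. The *gap* of $p$ is the number of empty sites between $p$ and $p^+$. We write a sequence of moves as the list of particles moved, in the order they move.

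Call two successive moves from $I$ *$r$-good* if the corresponding factorization of weight $(1,1)$ is annihilated by the raising operator assigned to $r$ and $I$. For an element $v$ of length 2, the number of good orders is the coefficient of $s_{11}$ in $F_v$. This gives two facts.

* **(a)** If $p$ has gap 0 and $p^+$ can move, then $(p^+,p)$ is good, because $F_v=s_{11}$.
* **(b)** If $p$ and $p^+$ can both move, then exactly one of the two orders is good, because $F_v=s_2+s_{11}$.

A legal sequence $(p,p^+,p)$ or $(p^+,p,p^+)$ has $F_w=s_{21}$ or $F_w=s_3+s_{21}$. In both cases $a_{w,(1,1,1)}=0$. Our assumption therefore gives a third fact.

* **(c)** In such a sequence, if the first two moves are 1-good then the last two are not 2-good.

**Lemma 5.3.** *If $p^+$ can move in $I$, then $(p^+,p)$ is $r$-good at $I$ for both $r=1$ and $r=2$.*

*Proof.* We induct on the gap $g$ of $p$. The case $g=0$ is (a), so let $g\ge1$.

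For $r=1$, consider the sequence $(p,p^+,p)$ starting at $I$. After its first move, the gap of $p$ is $g-1$ and $p^+$ can still move. By induction the last two moves are 2-good. By (c), the pair $(p,p^+)$ is not 1-good at $I$. By (b), the pair $(p^+,p)$ is 1-good.

For $r=2$, let $J$ be obtained from $I$ by moving $p^+$ back one site. Consider the sequence $(p^+,p,p^+)$ starting at $J$. In $J$ the gap of $p$ is $g-1$, so the first two moves are 1-good by induction. The last two moves start at $I$, and by (c) they are not 2-good. By (b), the pair $(p^+,p)$ is 2-good at $I$. ∎

Since $n\ge6$, there is a state in which all three gaps are positive. Let $w$ move each particle once. It is a product of three commuting generators, so $F_w=s_1^3$ and $a_{w,(1,1,1)}=1$.

By Lemma 5.3, the sequence $(p^{++},p^+,p)$ is a highest weight factorization for each of the three choices of $p$. The rule thus counts at least 3 where the correct number is 1. This contradiction proves Theorem 5.2. ∎

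**Remark 5.4.** For a permutation that omits a generator $s_x$, the crystal of [MS] uses $x$, which is chosen by looking at the whole permutation. Theorem 5.2 shows that some nonlocal input is unavoidable. It does not exclude a crystal whose operators depend on all of $w$.
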